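# An elementary proof of the formula for the infimal energy of maps from complex projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoisington proved that the infimum of the energy in a homotopy class of maps $\mathbb{CP}^N\to M$ is $\pi^{N-1}/(N-1)!$ times the infimal area in the induced class of maps of the 2-sphere. We give a short proof that does not use the uniformization theorem, isothermal coordinates or any differential equation. On the sphere, we reparametrize by finitely many explicit Joukowski maps. In higher dimensions, the upper bound follows from one Gaussian integral, with no integral geometry.

## 1. Introduction

Give $\mathbb{CP}^N$, $N\ge1$, the Fubini–Study metric with maximal sectional curvature $4$. Its volume is $\pi^N/N!$, and the Hopf map from the unit sphere $S^{2N+1}$ is a Riemannian submersion with fibres of length $2\pi$. Let $M$ be any Riemannian manifold, not necessarily compact or complete. For Lipschitz maps $F:\mathbb{CP}^N\to M$ and $f:\mathbb{CP}^1\to M$, put

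$$
E(F)=\frac12\int|dF|^2,\qquad A(f)=\int\sqrt{\det(df^{T}df)},\qquad C_N=\frac{\pi^{N-1}}{(N-1)!}.
$$

**Theorem** (Hoisington [H, Theorem 1.1]). *Let $\Phi$ be a homotopy class of maps $\mathbb{CP}^N\to M$. Let $\varphi$ be the homotopy class of their restrictions to $\mathbb{CP}^1$, and let $A^\star=\inf_{f\in\varphi}A(f)$. Then*

$$
\inf_{F\in\Phi}E(F)=C_NA^\star .
$$

We take the infima over Lipschitz maps. The proof shows that smooth maps give the same values.

### Previous work

The lower bound is due to Croke [C]. He wrote the energy as an integral over the unit tangent bundle, and then as an integral over the space of projective lines.

Hoisington's proof of the upper bound is the only one I know. It has two steps.

1. The uniformization theorem, applied to a perturbation of the pulled-back metric, gives $f\in\varphi$ with energy close to $A^\star$ [H, Lemma 4.1].
2. An extension of $f$ to $\mathbb{CP}^N$ is composed with projective dilations. The limiting energy is computed from Croke's formula, conformal invariance on each line, and the $C^1$ convergence of almost every dilated line to $\mathbb{CP}^1$.

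The first step is a form of Morrey's $\varepsilon$-conformality lemma [M], and uniformization is the one deep input of the proof. Morrey proved his lemma with the measurable Riemann mapping theorem. The simplification by Fitzi and Wenger [FW] still solves the Beltrami equation. For Plateau's problem there is also a variational route to the equality of the two infima, due to Hildebrandt and von der Mosel (see [DHS, §4.10]). It needs compactness and lower semicontinuity to produce minimizers.

### What is new

We give new proofs of both steps.

* **Uniformization is removed** (Proposition 1). We prove Morrey's lemma on the sphere from Koebe's one-quarter theorem and the mean value property. No equation is solved and no limit map is constructed.
* **The space of lines is removed from the upper bound** (Proposition 2). Up to a universal factor, $E(F)/C_N$ is the Gaussian Dirichlet integral of the lift of $F$ to $\mathbb C^{N+1}$. Such an integral does not change when unused variables are added. This gives the limiting energy directly and explains the constant $C_N$.

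The two-step outline and the dilations are Hoisington's. The lower bound in Section 4 is Croke's averaging argument, shortened by averaging over the unitary group. Integrating homogeneous functions against a Gaussian is a classical device.

Lytchak and Wenger [LW, §4] used a variation that is affine on one small disc and conformal outside it, in order to study exact minimizers. Our addition is that such variations can be made on many discs in succession, with a total gain controlled by $E$ and $A$ alone. This is why no minimizer is needed.

### Facts used

Besides basic real and complex analysis, we use three textbook facts.

**(K) Koebe's one-quarter theorem** [D, Theorem 2.3]. If $w$ is holomorphic and injective on the disc $B(z_0,r)$, then its image contains the disc $B\big(w(z_0),\,r|w'(z_0)|/4\big)$.

**(S) Smoothing.** A Lipschitz map from a closed manifold to $M$ is homotopic to smooth maps whose energies tend to its own. To see this, embed $M$ in a Euclidean space, mollify, and retract a tubular neighbourhood onto $M$. The resulting maps converge uniformly and in $W^{1,2}$.

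**(X) Extension.** Every smooth $f\in\varphi$ is the restriction of a smooth $F\in\Phi$. This is the homotopy extension property of $(\mathbb{CP}^N,\mathbb{CP}^1)$ [Ha, Proposition 0.16], followed by Whitney approximation relative to $\mathbb{CP}^1$ [L, Theorem 6.26].

## 2. Energy and area on the sphere

**Proposition 1.** *For every Lipschitz map $f:\mathbb{CP}^1\to M$ and every $\delta>0$, there is a bi-Lipschitz homeomorphism $w$ of $\mathbb{CP}^1$, homotopic to the identity, with $E(f\circ w^{-1})<A(f)+\delta$.*

*Proof.* Identify $\mathbb{CP}^1$ with $\mathbb C\cup\{\infty\}$. By conformal invariance we may compute $E$ and $A$ in the Euclidean metric of $\mathbb C$. If $a\ge b\ge0$ are the singular values of $df$, then

$$
E(f)=\tfrac12\int(a^2+b^2)\ \ge\ \int ab=A(f).
$$

The Hopf differential $q_f=|f_x|^2-|f_y|^2-2i\langle f_x,f_y\rangle$ is characterized by

$$
\operatorname{Re}(q_fv^2)=|df(v)|^2-|df(iv)|^2\qquad(v\in\mathbb C).
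$$

Hence $q_{f\circ h}=(q_f\circ h)(h')^2$ for injective holomorphic $h$. Maximizing over unit vectors $v$ gives $|q_f|=a^2-b^2\ge(a-b)^2$. Thus $q_f\in L^1(\mathbb C)$ and

$$
\|q_f\|_{L^1}\ge2\big(E(f)-A(f)\big).\tag{1}
$$

**Step 1: one disc.** Fix $0<t<1$ and put $\tau=t/(1-t^2)$. Consider the Joukowski map, extended linearly over the unit disc:

$$
J(z)=\begin{cases}z+t\bar z,&|z|\le1,\\ z+t/z,&|z|\ge1.\end{cases}
$$

Since $J-\mathrm{id}$ is $t$-Lipschitz, $J$ is a bi-Lipschitz homeomorphism of $\mathbb C$. It is conformal outside the closed unit disc, including at $\infty$. So it is a bi-Lipschitz homeomorphism of the sphere, and letting $t\to0$ gives a homotopy to the identity.

Given an open disc $D=B(p,R)$ and a unit vector $v$, let $J_{D,v}$ be the conjugate of $J$ by the similarity $z\mapsto p+Rvz$. We call $J_{D,v}$ a *stretch on $D$*. It is conformal outside $\overline D$. On $D$ it scales the directions $v$ and $iv$ by $1+t$ and $1-t$. Changing variables,

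$$
\begin{aligned}
E(f\circ J_{D,v}^{-1})-E(f)
&=\frac12\int_D\Big(\frac{1-t}{1+t}|df(v)|^2+\frac{1+t}{1-t}|df(iv)|^2-|df|^2\Big)\\
&=\tau\int_D\Big(t|df|^2-\operatorname{Re}(q_fv^2)\Big).
\end{aligned}
$$

Choose $v$ so that $v^2\int_Dq_f$ is real and nonnegative. Thus, for every Lipschitz $f$ and every disc $D$, some stretch on $D$ changes the energy by exactly

$$
\tau\Big(t\int_D|df|^2-\Big|\int_Dq_f\Big|\Big).\tag{2}
$$

**Step 2: many discs.** Let $\varepsilon>0$ and put $\kappa=\pi/64$. Step functions are dense in $L^1$, so there are disjoint open squares $Q_1,\dots,Q_n$ and numbers $c_k\in\mathbb C$ with

$$
\Big\|q_f-\sum_kc_k\mathbf 1_{Q_k}\Big\|_{L^1}<\varepsilon.\tag{3}
$$

Let $z_k$ be the centre of $Q_k$ and $\ell_k$ its side length. Starting from $w_0=\mathrm{id}$, we construct compositions of stretches $w_1,\dots,w_n$ such that $w_k$ is holomorphic on $Q_j$ for all $j>k$.

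Suppose $w_{k-1}$ has been constructed. It is holomorphic and injective on $Q_k$. By (K), applied to the inscribed disc,

$$
D:=B\big(w_{k-1}(z_k),\ \ell_k|w_{k-1}'(z_k)|/8\big)\subset w_{k-1}(Q_k).
$$

So $h=w_{k-1}^{-1}$ maps $D$ conformally into $Q_k$. In particular, $\int_D|d(f\circ h)|^2\le\int_{Q_k}|df|^2$.

The function $(h')^2$ is holomorphic and integrable on $D$. By the mean value property,

$$
\Big|\int_D(h')^2\Big|=\frac{\operatorname{area}(D)}{|w_{k-1}'(z_k)|^2}=\kappa\ell_k^2 .
$$

This value does not depend on the earlier stretches. Now write $q_{f\circ h}=c_k(h')^2+(q_f\circ h-c_k)(h')^2$ on $D$. Since $|h'|^2$ is the Jacobian of $h$,

$$
\Big|\int_Dq_{f\circ h}\Big|\ge\kappa|c_k|\ell_k^2-\int_{Q_k}|q_f-c_k|.
$$

Let $J_k$ be the stretch that Step 1 provides for the map $f\circ h$ and the disc $D$. Put $w_k=J_k\circ w_{k-1}$. For $j>k$, the open set $w_{k-1}(Q_j)$ misses $D$, hence also $\overline D$. So $w_k$ is holomorphic on $Q_j$, as required. By (2),

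$$
E(f\circ w_k^{-1})-E(f\circ w_{k-1}^{-1})\le\tau\Big(t\int_{Q_k}|df|^2-\kappa|c_k|\ell_k^2+\int_{Q_k}|q_f-c_k|\Big).
$$

Sum over $k$. By (3), we have $\sum_k|c_k|\ell_k^2\ge\|q_f\|_{L^1}-\varepsilon$ and $\sum_k\int_{Q_k}|q_f-c_k|\le\varepsilon$. Together with (1), this gives

$$
E(f\circ w_n^{-1})\le E(f)+2\tau\Big(tE(f)-\kappa\big(E(f)-A(f)\big)+\varepsilon\Big).\tag{4}
$$

**Step 3: the infimum.** Let $m$ be the infimum of $E(f\circ w^{-1})$ over all finite compositions $w$ of stretches, with arbitrary parameters. Each map $f\circ w^{-1}$ is Lipschitz and has area $A(f)$. Apply (4) to it in place of $f$. The left side is then at least $m$. Keeping $t$ fixed, let $\varepsilon\to0$ and $E(f\circ w^{-1})\to m$. We obtain

$$
\kappa\big(m-A(f)\big)\le tm.
$$

This holds for every $t\in(0,1)$, so $m\le A(f)$. ∎

## 3. From the sphere to $\mathbb{CP}^N$

Write points of $\mathbb{CP}^N$ as $[z:y]$ with $z\in\mathbb C^2$ and $y\in\mathbb C^{N-1}$, so that $\mathbb{CP}^1=\{y=0\}$.

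**Proposition 2.** *Let $F:\mathbb{CP}^N\to M$ be smooth, and put $F_s[z:y]=F[z:sy]$ for $0<s\le1$. Then*

$$
\lim_{s\to0}E(F_s)=C_N\,E(F|_{\mathbb{CP}^1}).
$$

*Proof.* Let $\gamma_n=\pi^{-n}e^{-|x|^2}dx$ be the Gaussian probability measure on $\mathbb C^n$. Lift $F$ to $u(x)=F[x]$ on $\mathbb C^{N+1}\setminus\{0\}$. Then $|du|(x)=|dF|([x])/|x|$. Polar coordinates and the Hopf fibration give

$$
\int|du|^2\,d\gamma_{N+1}
=\frac1{\pi^{N+1}}\Big(\int_0^\infty r^{2N-1}e^{-r^2}dr\Big)\cdot2\pi\cdot2E(F)
=\frac2\pi\,\frac{E(F)}{C_N},\tag{5}
$$

because the radial integral equals $(N-1)!/2$.

The lift of $F_s$ is $u_s(z,y)=u(z,sy)$. For $z\ne0$,

$$
|du_s|^2(z,y)=|d_zu|^2(z,sy)+s^2|d_yu|^2(z,sy).
$$

As $s\to0$, this tends to $|d_zu|^2(z,0)$. It is bounded by $\max|dF|^2/|z|^2$, which is $\gamma_{N+1}$-integrable because $z$ ranges over $\mathbb R^4$. By dominated convergence, and then integrating out $y$,

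$$
\int|du_s|^2\,d\gamma_{N+1}\longrightarrow\int_{\mathbb C^2}|d_zu|^2(z,0)\,d\gamma_2(z).
$$

By (5), the left side is $\frac2\pi E(F_s)/C_N$. By (5) with $N=1$, where $C_1=1$, the right side is $\frac2\pi E(F|_{\mathbb{CP}^1})$. ∎

## 4. Proof of the theorem

**Upper bound.** Let $\delta>0$. By Proposition 1 and (S), there is a smooth $f\in\varphi$ with $E(f)<A^\star+\delta$. Since $A(f)\le E(f)$, this also shows that smooth maps give the same $A^\star$. By (X), $f$ extends to a smooth $F\in\Phi$. The maps $F_s$ are smooth and homotopic to $F_1=F$. By Proposition 2,

$$
\inf_\Phi E\le\lim_{s\to0}E(F_s)=C_NE(f)<C_N(A^\star+\delta).
$$

Now let $\delta\to0$.

**Lower bound.** By (S), it suffices to consider a smooth $F\in\Phi$. Let $dk$ be the Haar probability measure on $U(N+1)$. This group acts on $\mathbb{CP}^N$ by isometries, and it is transitive on unit tangent vectors. Hence

$$
\lambda=\int|d(F\circ k)(v)|^2\,dk
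$$

is the same for all unit tangent vectors $v$. Sum over an orthonormal frame and integrate, once on $\mathbb{CP}^N$ and once on $\mathbb{CP}^1$:

$$
E(F)=\int E(F\circ k)\,dk=N\lambda\,\frac{\pi^N}{N!}=C_N\,\pi\lambda,
\qquad
\int E(F\circ k|_{\mathbb{CP}^1})\,dk=\pi\lambda .
$$

Since $U(N+1)$ is path-connected, each $F\circ k|_{\mathbb{CP}^1}$ lies in $\varphi$. Its energy is at least its area, and therefore at least $A^\star$. Thus $\pi\lambda\ge A^\star$, and $E(F)\ge C_NA^\star$. ∎

## References

[C] C. B. Croke, *Lower bounds on the energy of maps*, Duke Math. J. 55 (1987), 901–908.

[D] P. L. Duren, *Univalent Functions*, Springer, 1983.

[DHS] U. Dierkes, S. Hildebrandt and F. Sauvigny, *Minimal Surfaces*, 2nd ed., Springer, 2010.

[FW] M. Fitzi and S. Wenger, *Morrey's ε-conformality lemma in metric spaces*, arXiv:1910.06534.

[H] J. A. Hoisington, *Energy-minimizing mappings of complex projective spaces*, arXiv:2311.08285.

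[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[L] J. M. Lee, *Introduction to Smooth Manifolds*, 2nd ed., Springer, 2013.

[LW] A. Lytchak and S. Wenger, *Energy and area minimizers in metric spaces*, arXiv:1507.02670.

[M] C. B. Morrey, Jr., *The problem of Plateau on a Riemannian manifold*, Ann. of Math. (2) 49 (1948), 807–851.
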